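# The Wright–Malécot formula and super-Brownian limits for planar populations in random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Wright–Malécot formula for the two-dimensional stepping stone model in a random environment, and we identify the effective neighbourhood size exactly. The result is quenched, needs no mixing assumption, and holds uniformly in the scale of the deme sizes. It covers heterogeneous habitats, time-dependent habitats and supercritical percolation clusters. We deduce that rare alleles converge to super-Brownian motion, and we find the survival probability of a new mutation. We also prove the formula, including the constant-order term in its denominator, for a locally regulated population throughout its supercritical phase.

## 1. Introduction

Sample two genes at separation $x$ in a planar population with mutation rate $u$. Wright and Malécot predicted that they are identical with probability
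$$F_u(x)\approx\frac{K_0(|x|/\ell)}{\mathcal N+\log \ell},\qquad \ell=\frac{\sigma}{\sqrt{2u}}. \tag{1.1}$$
Here $K_0$ is the modified Bessel function, $\sigma^2$ is the dispersal variance, and the *neighbourhood size* $\mathcal N$ is $2\pi\sigma^2$ times the population density.

Formula (1.1) underlies inference from isolation by distance [Ro]. Its derivation assumes a constant density. Whether it survives in heterogeneous or fluctuating populations, and what $\mathcal N$ then measures, is an old question [Fe, BDE, BiG].

**Previous results.**

- In homogeneous space, (1.1) is classical [KW, Sa1]. For the voter model on $\mathbb Z^2$, the survival probability and size of a family were found in [Sa2, BG], and the super-Brownian limit in [CDP].
- In one-dimensional random environments, Forien [Fo] studied the limit of large demes in a static, uniformly elliptic habitat. A Brownian web limit for the contact process is proved in [BGS].
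- In two-dimensional random environments there are central limit theorems for one lineage, and results showing that two lineages eventually meet [BCDG, HH].
- The sharpest two-dimensional result I know is due to Birkner, Depperschmidt and Schlüter [BDS]. For logistic branching random walks with weak competition, they prove $F_u(x)\to1-1/\gamma$ when $u\asymp|x|^{-2\gamma}$, $\gamma\ge1$. This limit detects neither $K_0$ nor $\mathcal N$. On the natural scale $|x|\asymp\ell$ it says only that $F_u\to0$.

**What is new.** Theorem 1 proves (1.1) in random environments, with an explicit $\mathcal N$. It shows that heterogeneity never raises the effective density above the mean density. This reverses a conclusion of [Fo]; Section 2.3 explains the discrepancy. Theorems 2 and 3 give the super-Brownian limit and the fate of a new mutation in the same environments. Theorem 4 proves a sharp form of (1.1) for a locally regulated population.

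The main step is Proposition 6. The local coalescence rate is a nonlocal function of the environment that changes with the time scale, so the ergodic theorem does not apply to it directly. We show that it nevertheless self-averages.

## 2. Setting and results

### 2.1 The model

The environment is a jointly measurable random field on $\mathbb R\times\mathbb Z^2$, stationary and ergodic under space-time shifts. It may be constant in time. It consists of:

- a time-independent habitat $\mathcal H\subset\mathbb Z^2$;
- deme sizes $N(t,x)\in[1/C_0,C_0]$;
- migration rates $m_t(x,y)\in[0,C_0]$ for $x,y\in\mathcal H$, which vanish if $|x-y|>C_0$.

We write $\mathbb E$ for expectation over the environment, and $P,E$ for the quenched law. Sites lie in $\mathcal H$ unless stated otherwise.

For $\lambda\ge1$, Kimura's stepping stone model with deme sizes $\lambda N$ is
$$dp_t(x)=\sum_y m_t(x,y)\big(p_t(y)-p_t(x)\big)dt+\sqrt{\frac{p_t(x)(1-p_t(x))}{\lambda N(t,x)}}\,dB^x_t. \tag{2.1}$$

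We use its standard duality [Sh]. A lineage sampled at $\zeta=(t,x)$ has position $Y_r$ at *lag* $r$, that is, at time $t-r$. It jumps with rates $m_{t-r}$. Two lineages in the same deme coalesce at rate $1/(\lambda N)$. Given $p_s$, the mean of $\prod_i p_t(x_i)$ is the mean of the product of $p_s$ over the distinct ancestors at time $s$.

Let $\tau$ be the coalescence lag of two lineages. For genes sampled at time $0$ at $x$ and $y$, the probability of identity is $F_u(x,y)=E[e^{-2u\tau}]$.

Our assumptions concern a single lineage. A *bounded window* is a set $\{|t|\le An,\ |x|\le A\sqrt n\}$ with $A$ fixed.

**(A1)** There is a stationary field $v$, the reproductive value, with values in $[1/C_0,C_0]$ on $\mathcal H$, zero off $\mathcal H$, and $\mathbb Ev=1$, such that
$$h(t,x;s,y):=\frac{P_{(t,x)}(Y_{t-s}=y)}{v(s,y)}\quad\text{satisfies}\quad\sum_x v(t,x)h(t,x;s,y)=1 .$$

**(A2)** There is a stationary field $T\ge1$, with all moments of $\sup_{0\le t\le1}T(t,0)$ finite, such that whenever $r=t-s\ge\min(T(t,x),T(s,y))$,
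$$h(t,x;s,y)\le \frac{C_0}{r}e^{-|x-y|/(C_0\sqrt r)},\qquad h(t,x;s,y)\ge\frac1{C_0r}\ \text{ if }|x-y|\le\sqrt r .$$

**(A3)** Let $g_r$ be the centred Gaussian density with covariance $r\Sigma$, for a deterministic matrix $\Sigma>0$. Almost surely,
$$n\,h(t,x;s,y)-g_{(t-s)/n}\big((x-y)/\sqrt n\big)\to0,$$
uniformly on bounded windows subject to $t-s\ge\varepsilon n$, for each $\varepsilon>0$.

Theorem 3 alone needs one more assumption, which follows from (A2) when $T$ is bounded.

**(A4)** Almost surely, for all large $n$ and all $|\zeta|\le n^4$, two independent lineages from $\zeta$ satisfy $\int_0^nP_\zeta(Y_r=Y'_r)\,dr\le C_0\log n$.

### 2.2 Examples

Migration is between nearest neighbours in all three examples. The field $N$ is arbitrary, subject to the bounds and joint ergodicity above.

**(E1) Heterogeneous habitats.** Let $\mathcal H=\mathbb Z^2$ and $m(x,y)=c(x,y)/v(x)$, where $c$ is symmetric and $c,v$ are static and bounded above and below. This includes the planar version of the model of [Fo]:
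$$m(x,y)=m\,\frac{N(y)}{N_5(x)},\qquad N_5(x)=\sum_{|z-x|\le1}N(z),\qquad v=\frac{NN_5}{\mathbb E[NN_5]}. \tag{2.2}$$

**(E2) Fluctuating habitats.** Let $\mathcal H=\mathbb Z^2$, and let $m_t(x,y)$ be symmetric and bounded above and below. Here $v=1$.

For (E1) and (E2), the bounds (A2) with constant $T$, and Hölder continuity of $h$, are in [De, DD]. The local limit theorem for a lineage sampled at the origin is in [AT, ACS].

To get (A3), call $\zeta$ good if that limit theorem holds from $\zeta$, to a given accuracy, at all lags above $M$. For large $M$, good points have positive density. By the ergodic theorem they become dense in rescaled bounded windows. Hölder continuity of $h$ in $(t,x)$ then gives (A3).

**(E3) Fragmented habitats.** Let $\mathcal H$ be the infinite cluster of supercritical Bernoulli bond percolation, with density $\theta$. Let $m=1$ on open edges and $m=0$ otherwise. Here $v=\mathbf 1_{\mathcal H}/\theta$. By [DG, Theorem 1],
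$$|h(t,x;t-r,y)-g_r(x-y)|\le Cr^{-5/4}e^{-|x-y|^2/(Cr)}\qquad\text{for }r\ge\max(\mathcal T(x),|x-y|),$$
where $\mathcal T$ has stretched exponential tails. Together with the Carne–Varopoulos bound for $|x-y|>r$, this gives (A2) and (A3).

The integral in (A4) is $\int_0^nP_x(Y_{2r}=x)dr$. Up to $o(1)$, it is at most the effective resistance from $x$ to the complement of $B(x,n^2)$. This is $O(\log n)$, because almost surely the resistance diameter of the giant cluster in a box of side $L$ is $O(\log L)$ [Ab].

### 2.3 Results for the stepping stone model

Define
$$w=\frac{v^2}{N},\qquad D=\frac1{\mathbb Ew},\qquad \sigma^2=\sqrt{\det\Sigma},\qquad \boxed{\ \mathcal N=2\pi\sigma^2\lambda D\ }$$
and put $\|x\|=\sigma|\Sigma^{-1/2}x|$ and $\ell=\sigma/\sqrt{2u}$.

**Theorem 1 (Wright–Malécot formula).** Assume (A1)–(A3) and let $u\to0$.

(a) For almost every environment, every $x\in\mathcal H$ and every $A>0$,
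$$F_u(x,y)=(1+o(1))\,\frac{K_0\big((1+\|x-y\|)/\ell\big)}{\mathcal N+\log\ell},$$
uniformly in $\lambda\ge1$ and in $y\in\mathcal H$ with $|x-y|\le A\ell$.

(b) The weighted within-deme heterozygosity $H_u=\mathbb E[w(0,0)(1-F_u(0,0))]/\mathbb Ew$ satisfies, uniformly in $\lambda\ge1$,
$$H_u=(1+o(1))\,\frac{\mathcal N}{\mathcal N+\log\ell}.$$

For fixed $\lambda$, the term $\mathcal N$ in (a) is of lower order. It is identified by the uniformity in $\lambda$, and also by (b): for every fixed $\lambda$ we have $F_u/H_u\sim K_0/\mathcal N$.

**The effect of heterogeneity.** By Cauchy–Schwarz, $1=(\mathbb Ev)^2\le\mathbb Ew\cdot\mathbb E[N\mathbf 1_{\mathcal H}]$. Hence
$$D\le\mathbb E[N\mathbf 1_{\mathcal H}],$$
with equality only if $v$ is proportional to $N$ on $\mathcal H$. The expression for $D$ is the spatial analogue of Nagylaki's effective size under strong migration [Na].

For the model (2.2), the variational formula for $\Sigma$ gives
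$$2\sigma^2\le\operatorname{tr}\Sigma\le\sum_{|y|=1}\mathbb E[v(0)m(0,y)]=m\Big(1-\frac{\mathbb E N^2}{\mathbb E[NN_5]}\Big)\le\frac{4m}5 .$$
The last inequality is strict unless $N$ is constant. So in this model any heterogeneity strictly lowers $\mathcal N$ at a given mean density.

In one dimension, [Fo] states the noise coefficient $\mathbb E[v^2/N]/\mathbb E[v^2]$ and concludes that heterogeneity raises the effective density. That proof identifies the rescaled time two walks spend together with a Brownian local time. However, the local limit theorem of the same paper gives $P(Y_r=Y'_r)\sim\mathbb E[v^2](4\pi\sigma^2r)^{-1/2}$, so a factor $\mathbb E[v^2]$ is missing. Restoring it gives $1/D$. Squared invariant measures also appear in [No].

Now put
$$\beta=\frac1{4\pi\sigma^2},\qquad \kappa_r=\frac1{\lambda D+\beta\log r},\qquad X^n_t=\frac1{n\kappa_n}\sum_x v(nt,x)\,p_{nt}(x)\,\delta_{x/\sqrt n}.$$

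**Theorem 2 (super-Brownian limit).** Assume (A1)–(A3). The following holds for almost every environment. Let $\lambda=\lambda_n\ge1$ be arbitrary and fix $t_0\ge0$. Start (2.1) at time $nt_0$ from deterministic data such that $X^n_{t_0}$ converges weakly to a finite measure $\mu$ and $\sup_n\int|x|X^n_{t_0}(dx)<\infty$. Then $X^n$ converges in law, as a continuous finite-measure-valued process, to super-Brownian motion started from $\mu$, with generator $\mathcal A=\frac12\nabla\cdot\Sigma\nabla$ and branching rate $1$.

**Theorem 3 (fate of a new mutation).** Assume (A1)–(A4) and fix $\lambda$. Put $M_t=\sum_xv(t,x)p_t(x)$. For almost every environment and every finitely supported $p_0\not\equiv0$,
$$P(p_t\not\equiv0)\sim\frac{M_0\log t}{2\pi\sigma^2t}\qquad(t\to\infty).$$
Given $p_t\not\equiv0$, the variable $M_t\log t/(2\pi\sigma^2t)$ converges in law to a standard exponential.

### 2.4 A locally regulated population

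We use the discrete-time contact process with random capacities from [BCDG]. Let $k$ count generations backwards. Let $N(x,k)$ be i.i.d. in $\{0,\dots,\bar N\}$, with $P(N=\bar N)>0$.

The parent sites of $(x,k)$ are the nine sites $(y,k+1)$ with $|y-x|_\infty\le1$. A site holds $N(x,k)$ individuals if some parent site is inhabited, and is empty otherwise. Each individual picks its parent uniformly among the individuals in its parent sites.

Assume that $P(N\ge1)$ exceeds the critical value of this oriented site percolation, and consider the maximal stationary population. Let $F_u(x)=E[e^{-2u\tau}]$ for a typical pair of distinct individuals at separation $x$. Here we average over the population history, weighting configurations by their number of such pairs.

**Theorem 4.** There are constants $\sigma>0$ and $\mathcal N_*\in\mathbb R$ such that, with $\ell=\sigma/\sqrt{2u}$,
$$F_u(x)=\frac{K_0(|x|/\ell)+o(1)}{\mathcal N_*+\log\ell}$$
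as $u\to0$ and $|x|\to\infty$, at any relative speed.

The error is additive, so this statement determines $\mathcal N_*$. We do not have a closed formula for it.

## 3. Preliminary bounds

In Sections 3–6, constants $C,c$ are deterministic and do not depend on $\lambda$. All limits are uniform in $\lambda\ge1$. Integrals $d\zeta$ are with respect to Lebesgue measure times counting measure. We put
$$Q_r(t,x)=[t-r,t+r]\times B(x,\sqrt r),\qquad \phi_n(t,x)=\phi(t/n,x/\sqrt n).$$

By Borel–Cantelli, almost surely $T(\zeta)=o(|\zeta|^\alpha)$ as $|\zeta|\to\infty$, for every $\alpha>0$. We say that an estimate at scale $r$ holds *in polynomial range* if, for each $k$, it holds for all large $r$ at all points with $|\zeta|\le r^k$. Thus (A2) applies in polynomial range to all lags above $r^\alpha$.

The rates and their range are bounded, so at every lag $r$,
$$h(t,x;t-r,y)\le C\min\big(1,e^{Cr-|x-y|}\big). \tag{3.1}$$
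Since $\sum_yh(t,x;s,y)v(s,y)=1$, the upper bound in (A2) gives
$$|B(x,R)\cap\mathcal H|\ge cR^2\qquad\text{if }R^2\ge CT(t,x). \tag{3.2}$$
For a stationary field $f$ with all moments, the multiparameter ergodic theorem gives, almost surely,
$$n^{-2}\int\phi_nf\,d\zeta\to\mathbb Ef\int_{\mathbb R^3}\phi\qquad\text{for all }\phi\in C_c(\mathbb R^3). \tag{3.3}$$
We apply (3.3) to countably many fields, none of which depends on $\lambda$. We fix an environment for which all these statements hold.

Run two independent lineages $Y,Y'$ forever, and place *marks* at rate $1/(\lambda N)$ while they are together. Then $\tau$ is the lag of the first mark. For two lineages both sampled at $\zeta$, put
$$S_q(\zeta)=P_\zeta(\tau>q),\qquad e_q=\lambda^{-1}wS_q .$$
The field $e_q$ is stationary, vanishes off $\mathcal H$, and decreases in $q$. For $r\ge2$ and $0<\alpha\le1$,
$$e_q\le C/\lambda\le C\kappa_r\log r\le C,\qquad \kappa_{r^\alpha}\le\kappa_r/\alpha. \tag{3.4}$$

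Following Dvoretzky and Erdős [DE], decompose according to the last mark. For lineages sampled at $(t,x)$ and $(t,y)$,
$$P(\text{a mark in }[a,b])=\int_a^b\sum_z h(t,x;t-r,z)\,h(t,y;t-r,z)\,e_{b-r}(t-r,z)\,dr. \tag{3.5}$$
For $\zeta=(t,x)$ define
$$U_q(\zeta)=S_q(\zeta)+\int_0^q\sum_zh(\zeta;t-r,z)^2e_q(t-r,z)\,dr .$$
Apply (3.5) on $[0,q]$ and on $[0,2q]$, and use monotonicity in $q$. This gives
$$1-P_\zeta(\text{a mark in }[q,2q])\le U_q(\zeta)\le1. \tag{3.6}$$

**Lemma 5.** In polynomial range, for $q\ge r^{1/4}$,
$$\int_{Q_r(\zeta)}e_q\le Cr^2\kappa_r, \tag{3.7}$$
$$\int_{t-2r}^{t+2r}\sum_ze^{-a|x-z|/\sqrt r}e_q(s,z)\,ds\le C_ar^2\kappa_r\qquad(a>0\text{ fixed}). \tag{3.8}$$
Also in polynomial range, lineages sampled at $(t,x)$ and $(t,y)$ satisfy
$$P(\text{a mark in }[r,2r])\le C\kappa_r\,e^{-c|x-y|/\sqrt r}. \tag{3.9}$$

*Proof.* First take $q=r$ large, and suppose $T\le r^{1/4}$ on $Q_{4r}(\zeta)$. For $(s,z)\in Q_r(\zeta)$, (A2) and (3.2) give
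$$\int_{\sqrt r}^r\ \sum_{|x'-z|\le\sqrt\rho}h(s+\rho,x';s,z)^2\,d\rho\ge c\log r .$$
Integrate $U_r\le1$ over the habitat in $Q_{4r}(\zeta)$, and use $S_r\ge c\lambda e_r$. We get
$$c(\lambda+\log r)\int_{Q_r(\zeta)}e_r\le Cr^2,$$
which is (3.7) for $q=r$. For general $q$, cover $Q_r$ by boxes $Q_{r^{1/4}}$ and use (3.4).

For (3.8), sum (3.7) over boxes when $|x-z|\le r$, and use (3.4) when $|x-z|>r$.

For (3.9), bound the product of kernels in (3.5) by $Cr^{-2}e^{-c|x-y|/\sqrt r}e^{-c|x-z|/\sqrt r}$. Apply (3.8) to lags up to $2r-\sqrt r$, and (3.4) to the remaining lags. ∎

## 4. The effective coalescence rate

**Proposition 6.** Let $q=q_n=O(n)$ satisfy $\log q/\log n\to1$. For every $\phi\in C_c(\mathbb R^3)$,
$$\frac1{n^2\kappa_n}\int\phi_n\,e_q\,d\zeta\longrightarrow\int\phi .$$

*Proof.* By (3.7) we may take $\phi\in C^1_c$ with $\phi\ge0$. Fix $\alpha\in(0,1/4)$. The constants in $O(\alpha)$ below do not depend on $\alpha$.

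*Step 1: removing long lags.* By (3.6) and (3.9), $U_q\to1$ uniformly on bounded windows. By (A2) and (3.8), each dyadic block of lags in $[n^{1-\alpha},q]$ contributes at most $C\kappa_n$ to $U_q$. Deleting these lags therefore changes $U_q$ by $O(\alpha)+o(1)$.

*Step 2: moving the test function.* Multiply the truncated $U_q(\zeta)$ by $n^{-2}w(\zeta)\phi_n(\zeta)$ and integrate. By (3.3) the result is $D^{-1}\int\phi+O(\alpha)+o(1)$.

In the double integral over $\zeta=(t,x)$ and $\zeta'=(t-r,z)$, replace $\phi_n(\zeta)$ by $\phi_n(\zeta')$. Pairs with $|x-z|>n^{1/2-\alpha/4}$ contribute $o(1)$, by (A2) if $r\ge n^\alpha$ and by (3.1) otherwise. For the other pairs, $|\phi_n(\zeta)-\phi_n(\zeta')|\le Cn^{-\alpha/4}$. Since $U_q\le1$, the replacement costs $o(1)$.

Using $wS_q=\lambda e_q$, we obtain
$$\frac1D\int\phi=n^{-2}\int\phi_ne_q\Big[\lambda+\int_0^{n^{1-\alpha}}k_r\,dr\Big]d\zeta'+O(\alpha)+o(1), \tag{4.1}$$
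where
$$k_r(s,z)=\sum_xw(s+r,x)\,h(s+r,x;s,z)^2 .$$
By (A1) and (A2), $k_r\le C$ always, and $k_r\le C/r$ where $r\ge T$.

*Step 3: short lags.* We have $\int_0^{n^\alpha}k_r\,dr\le CT+C\alpha\log n$. By (3.7), the second term contributes $O(\alpha)$ to (4.1). For the first term and any integer $M$,
$$n^{-2}\int\phi_ne_qT\le CM\kappa_n+Cn^{-2}\int\phi_nT\mathbf 1_{T>M}.$$
By (3.3) this vanishes as $n\to\infty$ and then $M\to\infty$.

*Step 4: intermediate lags.* For dyadic $r$, put $J_r=\int_r^{2r}k_\rho\,d\rho$, and put $J=\beta D^{-1}\log2$. Note that $\int g_\rho^2=\beta/\rho$. Apply (A3) and (3.3), with $f=w$, at scale $r$, and control the spatial tails by (A2). This shows that $J_r\to J$ uniformly over habitat points of $Q_r(0)$.

For every $\zeta\in\mathbb R\times\mathbb Z^2$ define
$$\epsilon_r(\zeta)=C_1\wedge\sup\{|J_r(\zeta')-J|:\ \zeta'\in Q_r(\zeta)\text{ in the habitat}\},$$
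with $\sup\emptyset=0$. Choose $C_1$ so that $|J_r-J|\le C_1$ wherever $r\ge T$. The fields $\epsilon^*_M=\sup_{r\ge M}\epsilon_r$ are stationary and bounded, and $\mathbb E\epsilon^*_M\to0$.

Let $r\in[n^\alpha,n^{1-\alpha}]$ and $\zeta'\in\operatorname{supp}\phi_n$. Then $|J_r(\zeta')-J|$ is at most the average of $\epsilon_r$ over $Q_r(\zeta')$. By Fubini and (3.7), for a bounded window $W_n$ and large $n$,
$$\int\phi_ne_q|J_r-J|\le C\kappa_r\int_{W_n}\epsilon_r\le\frac{C\kappa_n}\alpha\int_{W_n}\epsilon_M^* .$$
There are $O(\log n)$ values of $r$, and $\kappa_n\log n\le C$. So replacing every $J_r$ by $J$ changes (4.1) by at most $C\alpha^{-1}\mathbb E\epsilon^*_M+o(1)$. As $M$ is arbitrary, the change is $o(1)$. The two incomplete dyadic blocks contribute $O(\kappa_n)$.

The bracket in (4.1) may therefore be replaced by
$$\lambda+(1-2\alpha)\beta D^{-1}\log n=(D\kappa_n)^{-1}+O(\alpha\log n).$$
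Use (3.7) once more and let $\alpha\to0$. ∎

**Corollary 7.** Fix $0<a<b$. Uniformly for $(t,x)$ and $(t,y)$ in a bounded window,
$$P(\text{a mark in }[an,bn])=\kappa_n\Big(\int_a^bg_{2s}\big((x-y)/\sqrt n\big)ds+o(1)\Big).$$

*Proof.* Put $q=n/\log^2n$. In (3.5), the lags in $[bn-q,bn]$ contribute $o(\kappa_n)$ by (3.4). At the other lags, $e_{bn}\le e_{bn-r}\le e_q$. Replace the kernels by Gaussians using (A3), controlling the tails by (A2) and (3.8). Then apply Proposition 6 to both bounds. Uniformity follows by passing to subsequences along which the rescaled points converge. ∎

## 5. Proof of Theorem 1

Put $n=1/(2u)$. Then $2\beta\kappa_n\sim1/(\mathcal N+\log\ell)$ and
$$F_u(x,y)=\int_0^\infty e^{-b}P(\tau\le bn)\,db. \tag{5.1}$$

**Part (a).** Let $\rho=(1+|x-y|)^2$. Summing (3.9) over dyadic blocks gives
$$P(r<\tau\le ar)\le C\kappa_r\log(2a)\qquad(a\ge1,\ r\ge\rho^{1/4},\ r\text{ large}), \tag{5.2}$$
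$$P(\tau\le a\rho)\le C\kappa_\rho(a+o(1))\qquad(0<a\le1,\ \rho\to\infty). \tag{5.3}$$
In (5.3) we also used that the expected number of marks before lag $2\rho^{1/4}$ is $o(\kappa_\rho)$, by (3.1).

By passing to subsequences, it suffices to treat two cases.

*Case 1: $(x-y)/\sqrt n\to\xi\ne0$.* Corollary 7 and (5.3) give $P(\tau\le bn)/\kappa_n\to\int_0^bg_{2s}(\xi)ds$. By (5.2) and (5.3), this ratio is $O(\log(2+b))$. Dominated convergence gives
$$\frac{F_u}{\kappa_n}\to\int_0^\infty e^{-s}g_{2s}(\xi)\,ds=2\beta K_0(|\Sigma^{-1/2}\xi|),$$
as required.

*Case 2: $\rho/n\to0$.* Apply (5.2) in (5.1) for $b\ge n^{-1/2}$. This gives $F_u=(1+o(1))P(\tau\le n)+O(\kappa_n)$. Since $K_0(z)\sim\log(1/z)$ at $0$, it suffices to show that
$$G(n)\sim\beta\log(n/\rho),\qquad\text{where }G(r)=P(\tau\le r)/\kappa_r. \tag{5.4}$$

Fix $L\ge4$. Let $r\ge\rho\vee r_0$, where $r_0$ is large depending on $L$. Condition on the lineages and marks up to lag $r$, and put $\xi=(Y_r-Y_r')/\sqrt r$. By Corollary 7, for positions in a bounded window at scale $r$, the conditional probability of a mark in $[2r,Lr]$ is
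$$\kappa_r\Big(\int_1^{L-1}g_{2s}(\xi)ds+o(1)\Big)=\kappa_r\big(\beta\log L+O(1+|\xi|^2)\big).$$
This probability is at most $C\kappa_r\log L$ in polynomial range, and at most $CLr/\lambda$ everywhere. By (A2), $Y_r/\sqrt r$ and $Y_r'/\sqrt r$ have uniformly exponential tails. A mark in $[r,2r]$ has probability $O(\kappa_r)$. Hence
$$P(\tau>Lr)=P(\tau>r)\,(1-\beta\kappa_r\log L)+O(\kappa_r),$$
where the implied constant does not depend on $L$.

Multiply by $\kappa_{Lr}^{-1}=\kappa_r^{-1}(1+\beta\kappa_r\log L)$. For large $r_0$ we get $P(\tau>Lr)/\kappa_{Lr}=P(\tau>r)/\kappa_r+O(1)$. Equivalently,
$$G(Lr)=G(r)+\beta\log L+O(1).$$

Iterate downwards from $n$ to a point $r_1\in[\rho\vee r_0,\,L(\rho\vee r_0))$. The value $G(r_1)$ is bounded uniformly in $n,y,\lambda$. This follows from (5.2) and (5.3) if $\rho\ge r_0$, and from $P(\tau\le r_1)\le Cr_1/\lambda$ otherwise. Therefore
$$G(n)=\big(\beta+O(1/\log L)\big)\log(n/\rho)+O_L(1).$$
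Letting $n\to\infty$ and then $L\to\infty$ proves (5.4).

**Part (b).** By Proposition 6, the average of $e_q/\kappa_q$ over $Q_q(0)$ tends to $1$ almost surely. It is always at most $C\log q$. By the proof of Lemma 5, it is at most $C$ when $T\le q^{1/4}$ on $Q_{4q}(0)$, an event of probability $1-O(1/q)$.

By stationarity, $\mathbb Ee_q\sim\kappa_q$. Using (3.4) for $b\le n^{-1/2}$, we conclude that
$$H_u=\lambda D\int_0^\infty e^{-b}\,\mathbb Ee_{bn}\,db\sim\lambda D\kappa_n\sim\frac{\mathcal N}{\mathcal N+\log\ell}.\qquad∎$$

## 6. Proof of Theorem 2

The proof uses only two lineages. We take $t_0=0$; the general case is identical. Work on a fixed bounded time interval. Write $X=X^n$, let $\mathcal F_s$ be the history up to time $ns$, and put $\psi(\xi)=1+|\xi|$.

By (A1),
$$\Pi_{s,t}\phi(y/\sqrt n)=\sum_xv(nt,x)h(nt,x;ns,y)\phi(x/\sqrt n)$$
defines a Markov kernel. The mild form of (2.1) is
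$$X_t(\phi)=X_0(\Pi_{0,t}\phi)+\int_0^t\!\!\int\Pi_{s,t}\phi\,d\mathcal M. \tag{6.1}$$
Here $\mathcal M$ is a continuous orthogonal martingale measure. Its intensity $\Lambda$ is the image under rescaling of
$$(n\kappa_n)^{-2}\lambda^{-1}w\,p(1-p)\,d\zeta .$$
By (3.4),
$$\Lambda(ds,d\xi)\le C\log n\;X_s(d\xi)\,ds. \tag{6.2}$$

The mean displacement under $\Pi_{s,t}$ from $\xi=y/\sqrt n$ is at most $C+|\xi|/2$. To see this, use (3.1) if the lag is below $\sqrt n$ or if $|y|\ge n^2$, and use (A2) otherwise. It follows that $c\psi\le\Pi_{s,t}\psi\le C\psi$. With Doob's inequality, this gives
$$EX_t(\psi)\le CX_0(\psi),\qquad P\big(\sup_tX_t(\psi)>M\big)\le CX_0(\psi)/M. \tag{6.3}$$

Let $V_t$ be the mass that $\Lambda$ gives, up to time $t$, to lattice sites $|z|\le n^2$. By (6.2) and (6.3), the remaining mass of $\Lambda$ has mean at most $CX_0(\psi)/n$.

**Lemma 8.**

(a) For large $n$ and all $s<t$, $\ E[V_t-V_s\mid\mathcal F_s]\le C(t-s)^{3/4}X_s(1)$.

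(b) Fix $s<t$, $M>0$ and $\phi\in C_c(\mathbb R^2)$. Uniformly on $\{X_s(1)\le M\}$,
$$E\Big[\int_s^t\!\!\int\phi\,d\Lambda-\int_s^tX_r(\phi)dr\,\Big|\,\mathcal F_s\Big]\to0 .$$

*Proof.* Write $p=p_{ns}$ and $\bar p(\zeta)=\sum_yh(\zeta;ns,y)v(ns,y)p(y)$. For $\zeta=(ns+r,z)$, duality gives
$$I(\zeta):=E\big[p_{ns+r}(z)(1-p_{ns+r}(z))\mid\mathcal F_s\big]=E_\zeta\big[p(Y_r)(1-p(Y'_r));\ \tau>r\big].$$

(a) By (6.2), lags $r\le\sqrt n$ contribute at most $C\log n\,\min(t-s,n^{-1/2})X_s(1)$. This is within the claimed bound.

For $r\in[R,2R]$ with $R\ge\sqrt n$, take $q=R^{1/4}$. The Markov property gives
$$I(\zeta)\le E_\zeta[\bar p(ns+r-q,Y_q);\ \tau>q].$$
By (A2), the part with $|Y_q-z|\le\sqrt R$ is at most
$$C\,S_q(\zeta)\sum_yp(y)R^{-1}e^{-c|z-y|/\sqrt R}.$$
Multiply by $w/\lambda$, sum over $|z|\le n^2$, and integrate over the block. The result is at most $CR\kappa_n\sum_yp(y)$, by (3.8) for $|y|\le2n^2$ and by (3.4) for other $y$.

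The part with $|Y_q-z|>\sqrt R$ contributes at most $CR\lambda^{-1}e^{-c\sqrt R}\sum_yp(y)$, by (3.1) and (A1). This is smaller.

After division by $(n\kappa_n)^2$, the block contributes at most $C(R/n)X_s(1)$. Sum over dyadic blocks with $R\le n(t-s)$.

(b) By (a), we may discard lags $r\le\varepsilon n$. Constants may now depend on $\varepsilon$ and $M$. By (A2) and (A3), uniformly on bounded windows with $r\ge\varepsilon n/2$,
$$\bar p(ns+r,z)=\kappa_n\big((g_{r/n}*X_s)(z/\sqrt n)+o(1)\big). \tag{6.4}$$

Put $q=n/\log^6n$ and $q'=n(t-s)$, and fix $\eta<\varepsilon/4$. We may assume that the lineages move less than $\sqrt n/\log n$ by lag $q$, and less than $n^2$ by lag $r$. Indeed, the exceptional event has superpolynomially small probability and $p\le Cn\kappa_n$, so it contributes $O(\kappa_n/n)$. Up to this error, we have four estimates.

1. By the Markov property at lag $q$ and (6.4),
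$$E_\zeta[p(Y_r);\tau>q]=(\bar p(\zeta)+o(\kappa_n))S_q(\zeta).$$

2. In the same way, $E_\zeta[p(Y_r)p(Y'_r);\tau>q]\le C\kappa_n^2S_q(\zeta)$.

3. At time $ns+\eta n$ we have $\bar p\le C_\eta\kappa_n$ in polynomial range. Hence
$$E_\zeta[p(Y_r);\,q<\tau\le r-\eta n]\le C_\eta\kappa_n(S_q-S_{q'})(\zeta).$$

4. Condition at lag $q$, and bound the indicator of a mark in $(r-\eta n,r]$ by the number of such marks. By (A2) and (A1),
$$E_\zeta[p(Y_r);\,r-\eta n<\tau\le r]\le \frac{C S_q(\zeta)}{n^{2}}\int_0^{\eta n}\sum_{z'}\bar p(ns+r',z')\,dr'\le C\eta\kappa_nS_q(\zeta).$$

Combining these, and using (3.4) for the exceptional event,
$$|\lambda^{-1}wI-e_q\bar p|\le\kappa_n\big[(C\eta+o(1))e_q+C_\eta(e_q-e_{q'})+o(\kappa_n)\big].$$
Integrate against $(n\kappa_n)^{-2}|\phi(z/\sqrt n)|$. By Proposition 6, applied to both $q$ and $q'$, the error is $O(\eta)+o(1)$.

By (6.4) and Proposition 6, the main term is
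$$\int_\varepsilon^{t-s}\!\!\int\phi\,(g_r*X_s)\,d\xi\,dr+o(1).$$
This is uniform in $X_s$ because the integrands are equicontinuous. By (6.4) and (3.3) with $f=v$, the conditional mean of $\int_{s+\varepsilon}^tX_r(\phi)dr$ has the same asymptotics. Let $\eta\to0$ and then $\varepsilon\to0$. ∎

**Tightness.** The total mass $X_t(1)$ is a martingale with bracket $\Lambda([0,t]\times\mathbb R^2)$. By Lemma 8(a), $X^*=\sup_tX_t(1)$ is bounded in $L^2$. As in Garsia's lemma,
$$E(V_t-V_s)^2=2E\int_s^tE[V_t-V_r\mid\mathcal F_r]\,dV_r\le C(t-s)^{3/4}E[X^*(V_t-V_s)].$$
The left side is finite by (6.2). Cauchy–Schwarz then gives
$$E(V_t-V_s)^2\le C(t-s)^{3/2}. \tag{6.5}$$
By Kolmogorov's criterion, the processes $t\mapsto\Lambda([0,t]\times\mathbb R^2)$ are tight.

Let $\phi\in C_c^\infty(\mathbb R^2)$. Let $\chi$ be a smooth compactly supported function equal to $1$ on our time interval. Put
$$f_t=-(\partial_t+\mathcal A)(\chi(t)\phi),\qquad \phi^n_s=\int_s^\infty\Pi_{s,t}f_t\,dt .$$
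By (A2), (A3) and (3.3), $\phi^n_s$ converges uniformly on the rescaled habitat, and uniformly in $s$, to $\int_s^\infty g_{t-s}*f_t\,dt=\phi$. By (6.1),
$$X_t(\phi^n_t)-X_0(\phi^n_0)-\int_0^tX_s(\mathcal A\phi)\,ds \tag{6.6}$$
is a continuous martingale with bracket $\int_0^t\!\int(\phi^n_s)^2d\Lambda$.

These brackets are tight. Hence so are the martingales, and so are the processes $X_t(\phi)$. With (6.3), Jakubowski's criterion [Pe, §II.4] gives tightness of $X^n$.

**The limit.** Divide $[0,t]$ into intervals of length $\delta$. Let $\Delta_i$ be the increments of $\iint\phi^2d\Lambda-\int X_s(\phi^2)ds$ over these intervals.

By Lemma 8(b), the conditional mean of each $\Delta_i$ tends to $0$ in probability. By (6.5), the sum of the conditionally centred $\Delta_i$ has variance $O(\delta^{1/2})$. Thus the bracket of (6.6) differs from $\int_0^tX_s(\phi^2)ds$ by a term that tends to $0$ in probability.

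So for every limit point, $X_t(\phi)-\mu(\phi)-\int_0^tX_s(\mathcal A\phi)ds$ is a continuous local martingale with bracket $\int_0^tX_s(\phi^2)ds$. This martingale problem characterises super-Brownian motion [Pe, §II.5]. ∎

## 7. Proof of Theorem 3

Constants may now depend on $\lambda$. We first adapt the thinning argument of [BG].

**Lemma 9.** Fix $A$. For large $n$ and $0\le s\le An$,
$$P(p_{s+n}\not\equiv0\mid p_s)\le C\,\frac{\log n}n\sum_yp_s(y)+C\sum_{|y|>n^2}p_s(y).$$

*Proof.* Take any finite sample $(x_i)$ at time $t=s+n$. Let $\eta_r(y)$ be the number of its ancestors at $y$ at lag $r$, and put $\varrho_r(y)=E\eta_r(y)/v(t-r,y)$. By duality,
$$1-E\Big[\prod_i(1-p_t(x_i))\,\Big|\,p_s\Big]\le\sum_yp_s(y)\,E\eta_n(y).$$
We will let the sample exhaust $\mathcal H$ with unbounded multiplicities. So it suffices to show, uniformly in the sample, that $\varrho_n\le C$ everywhere and that $\varrho_n(y)\le C\log n/n$ for $|y|\le n^2$.

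By Jensen's inequality, coalescence reduces $\bar\eta=E\eta_r(y)$ at rate at least $\bar\eta(\bar\eta-1)/(2\lambda N)$. By (A1), the function $(C_0+2\lambda C_0^2/r)\,v(t-r,y)$ is a supersolution of the resulting system of differential inequalities. Hence $\varrho_r\le C$ for $r\ge1$.

Suppose now that $r\ge1$ and $\varrho_r\le a$ on $B(0,L)$, where $L\le n^3$ and $a\ge C_2/n$ for a large constant $C_2$. Put $R=\max(\sqrt n,C_2/a)$. We claim that
$$\varrho_{r+R}\le(1-c/\log n)\,a\qquad\text{on }B(0,L-n). \tag{7.1}$$

Fix $y\in B(0,L-n)$ and let $B=B(y,\sqrt R/4)$. For two lineages starting in $B$, let $Z$ count their marks in $B$ at lags in $[R/4,R/2]$. By (A2) and (3.2), $EZ\ge c$. By (A4), $EZ^2\le C\log n\,EZ$. So $P(Z>0)\ge c/\log n$. Applying (A2) after the first such mark gives
$$P(\tau\le R,\ Y_R=y)\ge \frac{c}{R\log n}.$$

Pair off the lineages present in $B$ at lag $r$. There are at least $(\eta_r(B)-1)/2$ pairs. The number of ancestors at $y$ is subadditive over a partition of the sample, so we may ignore all coalescences except those within pairs. With $v$ evaluated at time $t-r$,
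$$\varrho_{r+R}(y)\le\sum_xv(x)h(t-r,x;t-r-R,y)\varrho_r(x)-\frac c{R\log n}\Big(\sum_Bv\varrho_r-1\Big).$$
By (A1) and (A2), after decreasing $c$ if needed, the first sum is at most
$$a+n^{-2}-\frac c{R\log n}\sum_Bv\,(a-\varrho_r).$$
Therefore
$$\varrho_{r+R}(y)\le a+n^{-2}-\frac c{R\log n}\Big(a\sum_Bv-1\Big).$$
Since $\sum_Bv\ge cR$ and $aR\ge C_2$, this proves (7.1).

Start from $r=1$, $a=C$ and $L=n^3$. Iterate (7.1) until $a\le C_3\log n/n$. This takes $O(\log^2n)$ steps and a total lag of at most $o(n)+Cn/C_3$. For large $C_3$, that lag is below $n-1$. For the remaining time, ignore coalescence and use (A1) and (3.1). ∎

In rescaled form, for fixed $\delta>0$,
$$P(X_{s+\delta}\ne0\mid\mathcal F_s)\le C\delta^{-1}X_s(1)+o(1)X_s(\psi). \tag{7.2}$$

For $\theta\in(0,\infty]$ put $\Phi(X)=1-e^{-\theta X(1)}$, read as $\mathbf 1_{X\ne0}$ when $\theta=\infty$. Put $a_t=(1/\theta+t/2)^{-1}$. We claim that for fixed $s\in(0,1/2)$, uniformly on $\{X_s(\psi)\le M\}$,
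$$E[\Phi(X_1)\mid\mathcal F_s]=1-e^{-a_{1-s}X_s(1)}+o(1). \tag{7.3}$$

For finite $\theta$, this follows from Theorem 2, compactness of $\{\mu:\mu(\psi)\le M\}$, and the Laplace transform of Feller's diffusion. For $\theta=\infty$, the lower bound follows by monotonicity in $\theta$. For the upper bound, (7.2) and (6.3) give
$$P(X_1\ne0\mid\mathcal F_s)\le P(X_{1-\delta}(1)\ge\varepsilon\mid\mathcal F_s)+C\varepsilon/\delta+o(1).$$
Apply Theorem 2, then let $\varepsilon\to0$ and $\delta\to0$.

Now start from the fixed $p_0$. Put $m_n=M_0/(n\kappa_n)$ and $Z=X_s(1)$. By (6.3), Lemma 8(a) and (7.2),
$$EZ=m_n,\quad EX_s(\psi)\le Cm_n,\quad EZ^2\le(Cs^{3/4}+o(1))m_n,\quad P(Z>0)\le Cm_n/s .$$
The error in (7.3) is zero when $Z=0$. Taking expectations therefore gives
$$E\Phi(X_1)=m_n\big(a_{1-s}+O(s^{3/4})+O(1/M)+o(1)\big).$$
Let $n\to\infty$, then $M\to\infty$ and $s\to0$. We get $E\Phi(X_1)\sim m_na_1$.

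For $\theta=\infty$, this says that the survival probability is asymptotic to $2m_n\sim M_0\log n/(2\pi\sigma^2n)$. For finite $\theta$, it says that the conditional Laplace transform of $X_1(1)$ tends to $2/(2+\theta)$. These are the two assertions. ∎

## 8. Proof of Theorem 4

This section is independent of Sections 3–7. We use one percolation estimate [BCDG, Lemma A.1]:
$$P(\text{the open cluster of a site is finite but reaches depth }k)\le Ce^{-ck}. \tag{8.1}$$

### 8.1 Regeneration

This construction follows [BCDG], which builds on ideas of Kuczek and Neuhauser.

Give each site $\bar N$ slots, and declare a uniformly chosen subset of $N(x,k)$ of them open. A slot is *occupied* if it starts an infinite path of open slots. Give each slot an independent uniform ordering of its $9\bar N$ parent slots. The lineage of an occupied slot is its lexicographically first infinite open path.

We condition two distinct slots at separation $x$ to be occupied. By the FKG inequality, this event has probability at least $c$, uniformly in $x$. The case $x=0$ is used only if $\bar N\ge2$.

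Let $\mathcal G_k$ be generated by the layers below $k$. Let $\gamma_k,\gamma_k'$ be the first paths of length $k$ from the two slots that are open in layers $0,\dots,k-1$. These paths are $\mathcal G_k$-measurable. If the endpoint of $\gamma_k$ is occupied, then $\gamma_k$ is an initial segment of the lineage.

Let $R$ be the least $k\ge1$ for which both endpoints are occupied. Suppose both are occupied at $k$, and let $j<k$. Then the endpoint of $\gamma_j$ is occupied exactly when $\gamma_j$ is an initial segment of $\gamma_k$, and likewise for $\gamma'_j$. So $\{R=k\}$ is the intersection of a $\mathcal G_k$-event with the event that both endpoints are occupied. The construction therefore starts afresh at $R$.

The separations $Z_j$ at successive regenerations thus form a Markov chain. We send it to an absorbing state $\dagger$ when the lineages have coalesced. Give each step the duration $R\wedge\tau$, measured from the start of that step. Let $t_j$ be the total duration of the first $j$ steps. Then $t_j=\tau$ at absorption.

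**$R$ has uniformly exponential tails.** Work without conditioning, and set $k_0=1$. Let $k_{i+1}$ be the least $k>k_i$ such that one of the endpoints of $\gamma_{k_i},\gamma'_{k_i}$ starts no open path through layers $k_i,\dots,k-1$. Set $k_{i+1}=\infty$ if there is no such $k$, or if one of the two paths does not exist.

By FKG and (8.1), for small $c,c'>0$,
$$E\big[e^{c(k_{i+1}-k_i)};\ k_{i+1}<\infty\mid\mathcal G_{k_i}\big]\le1-c' .$$
If both initial slots are occupied, then $R$ is at most the last finite $k_i$. Summing over $i$ gives $E_xe^{cR}\le C$.

**Comparison with a random walk.** Perform the same construction in two independent environments. Let $R^\circ$ be the first regeneration time and $\xi$ the change in separation. Both have exponential tails. The law of $\xi$ has the lattice symmetries and charges $0$ and the unit vectors. Define $\sigma$ by $E|\xi|^2=4\sigma^2ER^\circ$.

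We claim that
$$\text{the law of }(Z_1,t_1)\text{ from }x\text{ is within }Ce^{-c|x|}\text{ of that of }(x+\xi,R^\circ) \tag{8.2}$$
in total variation. To see this, put $L=\lfloor|x|_\infty/5\rfloor$. The two cones of possible ancestors are disjoint up to layer $2L$. By (8.1), outside an event of probability $Ce^{-cL}$, a slot in layers $0,\dots,L$ of these cones is occupied exactly when it is connected to layer $2L$. Since also $P_x(R>L)\le Ce^{-cL}$, (8.2) follows.

### 8.2 A Green function bound

Let $G(x,y)$ be the expected number of visits to $y$ before absorption. Absorption is accessible from every state, because any prescribed pair of single steps has positive probability with $R=1$. Hence $G(x,y)\le G(y,y)<\infty$.

Put $W(x)=(1\vee|x|)^{-1/2}$ and $W(\dagger)=1$. Since $\Delta|x|^{-1/2}=\frac14|x|^{-5/2}$, Taylor's formula and (8.2) give
$$E_xW(Z_1)-W(x)\ge c|x|^{-5/2}$$
outside a finite set. Sum along the chain, using $0\le W\le1$ and the bound $G(x,y)\le G(y,y)$ on that finite set. We get $\sup_x\sum_yG(x,y)(1+|y|)^{-5/2}<\infty$. In particular,
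$$\sup_x\sum_{|y|>L}G(x,y)|y|^{-3}\le CL^{-1/2}. \tag{8.3}$$

### 8.3 The Bessel function as a test function

Let $\gamma$ be Euler's constant and put $c_u=\log(2\ell)-\gamma$. Define $f_u(x)=K_0(|x|/\ell)$ for $x\ne0$, and $f_u(0)=f_u(\dagger)=c_u$. Then $f_u(x)-c_u\to-\log^+|x|$ as $u\to0$. Put
$$d_u(x)=E_x[e^{-2ut_1}f_u(Z_1)]-f_u(x).$$

For $\ell\ge2$, the function $f_u$ is uniformly Lipschitz on $\mathbb Z^2$ and $uf_u\le C$. So the variable averaged in $d_u$ is bounded by $CR$. By dominated convergence, $d_u$ converges pointwise to a function $d$.

The bounds on $K_0$ and its derivatives give $\ell^{-i}|\nabla^jf_u(x)|\le C_{ij}|x|^{-i-j}$ for $i+j\ge1$. Use (8.2), restrict to $R^\circ\le|x|/10$, and expand. We get
$$d_u(x)=ER^\circ\,\big(\sigma^2\Delta f_u(x)-2uf_u(x)\big)+O(|x|^{-3}).$$
The first term vanishes by Bessel's equation. Thus $|d_u(x)|\le C(1+|x|)^{-3}$, uniformly in small $u$.

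Dynkin's formula now gives
$$c_uF_u(x)=f_u(x)+b_u(x),\qquad b_u(x)=E_x\sum_{j:\,Z_j\ne\dagger}e^{-2ut_j}d_u(Z_j). \tag{8.4}$$
By Section 8.2, $b_u$ is uniformly bounded and converges pointwise to $b=Gd$. In particular $F_u\to1$ pointwise.

**The function $b$ has a limit at infinity.** Set $b(\dagger)=0$, and set $b(0)=0$ if $\bar N=1$. We have $b(x)-E_xb(Z_1)=d(x)$. By (8.2),
$$\varphi(x):=Eb(x+\xi)-b(x)=O((1+|x|)^{-3}).$$
Let $\mathfrak a$ be the potential kernel of the walk with steps $\xi$. It satisfies $\mathfrak a(x)=c\log|x|+c'+o(1)$ with $c>0$ [FU].

The function $b-\mathfrak a*\varphi$ is harmonic for this walk and grows at most logarithmically, so it is constant. Since $|\mathfrak a(x-y)-\mathfrak a(x)|\le C\log(2+|y|)$, dominated convergence gives
$$\mathfrak a*\varphi(x)=\mathfrak a(x)\sum_y\varphi(y)+o(1).$$
As $b$ is bounded, $\sum_y\varphi(y)=0$. Hence $b(x)$ tends to a limit $b_\infty$.

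**Conclusion.** Let $|x|>L$, and stop the chain when it first enters $B(0,L)\cup\{\dagger\}$. By (8.3), the terms of $b_u$ before that time contribute $O(L^{-1/2})$. By (8.3) and the exponential tails, the chain enters at a point of $B(0,L/2)\cup\{\dagger\}$ with probability $O(L^{-1/2})$. The strong Markov property, applied to both $b_u$ and $F_u$, gives
$$|b_u(x)-b_\infty F_u(x)|\le CL^{-1/2}+\max_{L/2<|z|\le L}|b_u(z)-b_\infty F_u(z)|.$$
The right side vanishes as $u\to0$ and then $L\to\infty$. Substituting in (8.4),
$$(c_u-b_\infty)F_u(x)=K_0(|x|/\ell)+o(1).$$
This is Theorem 4, with $\mathcal N_*=\log2-\gamma-b_\infty$. ∎
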